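# A short proof of Giraudo's polynomial realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo constructed a polynomial realization of the natural Hopf algebra of a free nonsymmetric operad. We prove his theorem, for the same alphabets and maps, by one induction and one coefficient extraction. The key observation is that changing the set of root letters commutes with the sum of alphabets, so the doubling identity serves as its own induction hypothesis. The argument works over any field. With one small change it realizes the natural Hopf algebra of every graded, finitely factorizable nonsymmetric operad.

## 1. Previous results and what is new

Foissy, Novelli and Thibon [3, Theorem 3.2] realized the Hopf algebra of ordered forests using alphabets with one binary relation. They matched words with admissible cuts to obtain the coproduct, and proved injectivity by a leading-term argument.

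Giraudo introduced forest-like alphabets and realized the natural Hopf algebra of every free nonsymmetric operad. This is the main theorem of [5], announced in [4] and stated below as Theorem 1. The only proof I know is the one in [5]. It follows the same general plan as [3] and has seven intermediate statements.

- One proposition treats the product.
- Three statements treat the coproduct. The first rewrites the operadic coproduct using admissible pairs of node sets and restrictions of forests. The second is a two-way case analysis relating compatible words on a sum of alphabets to such pairs. The third regroups the resulting sums.
- Three statements treat injectivity, by introducing a weight on words and establishing triangularity.

**What is new.** We replace the three coproduct statements by a single induction, based on identity (4) below. It works directly from the operadic definition of the coproduct, without cuts, restrictions or renumbering of nodes. We replace the three injectivity statements by the observation that each basis polynomial contains exactly one word free of the digit 0. This word is Giraudo's position encoding, but no weight or triangularity is needed to isolate it. The routine checks of associativity and of the product are not new.

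Section 3 contains the whole proof and uses only the definitions in Section 2. Section 4, which is not needed for Theorem 1, recovers Giraudo's extension to quotient operads and generalizes it.

Two classical ideas lie behind the induction: the recursion at the root for coproducts of trees, as in Connes and Kreimer [2], and Brzozowski's derivatives of languages [1], whose rule for concatenation resembles (4).

## 2. Definitions and statement

The definitions are those of [5], in lighter notation. Let $K$ be any field. Let $S$ be any *signature*, that is, a set of symbols with arities in $\mathbb N=\{0,1,2,\dots\}$. It may be infinite and may contain symbols of arity $0$.

**The Hopf algebra.** A *term* is either the leaf $\bot$ or an expression $s(t_1,\dots,t_n)$, where $s\in S$ has arity $n$ and the $t_j$ are terms. Its *nodes* are the occurrences of symbols, so leaves are not nodes. Its degree is its number of nodes.

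The terms form the free operad $T(S)$. If $\mathbf z$ is a list of terms with one entry for each leaf of $y$, the composite $y[\mathbf z]$ substitutes these entries for the leaves from left to right. Thus

$$
\bot[t]=t,\qquad
s(y_1,\dots,y_n)[\mathbf z_1\cdots\mathbf z_n]=s\bigl(y_1[\mathbf z_1],\dots,y_n[\mathbf z_n]\bigr). \tag{1}
$$

The *natural Hopf algebra* $H$ of $T(S)$ is the free associative $K$-algebra on generators $E_t$, $t\ne\bot$, graded by degree. Put $E_\bot=1$, and put $E_{\mathbf z}=E_{z_1}\cdots E_{z_k}$ for $\mathbf z=(z_1,\dots,z_k)$. A *forest* is a list of terms different from $\bot$ (a "reduced forest" in [5]). The $E_f$ indexed by forests form a basis of $H$. The coproduct is the algebra morphism given by

$$
\Delta E_t=\sum_{t=y[\mathbf z]}E_y\otimes E_{\mathbf z}. \tag{2}
$$

**Alphabets.** A *forest-like alphabet*, or simply an *alphabet*, is a set $A$ with a subset $R^A$ of *root letters*, subsets $D_s^A$ for $s\in S$, and binary relations $\prec_j$ for $j\ge1$. These data are arbitrary. When $a\prec_j a'$, we call $a'$ a *$j$-successor* of $a$.

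The *sum* $A+B$ is the disjoint union of $A$ and $B$, with all their subsets and relations, together with the additional relations

$$
a\prec_j b\qquad(a\in A,\ b\in R^B,\ j\ge1).
$$

The *alphabet of positions* is $P=S\times\mathbb N^*$, where $\mathbb N^*$ is the set of words on $\mathbb N$. Its root letters are the $(s,0^\ell)$ with $s\in S$ and $\ell\ge0$. The set $D_s^P$ consists of the letters $(s,u)$. The $j$-successors of $(s,u)$ are the letters $(s',uj0^\ell)$ with $s'\in S$ and $\ell\ge0$.

**Polynomials.** Let $K\langle A\rangle$ be the algebra of possibly infinite linear combinations of words on $A$ of bounded length. A labelling of the nodes of a forest by letters of $A$ is *compatible* if:

- each root receives a letter of $R^A$;
- each node with symbol $s$ receives a letter of $D_s^A$;
- a node that is the $j$-th child of its parent receives a $j$-successor of the parent's letter.

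The *word* of a labelling is read in preorder: the terms are read from left to right, and in each term the root is read first, followed by its subterms from left to right. Define a linear map $r_A:H\to K\langle A\rangle$ by sending $E_f$ to the sum of the words of all compatible labellings of $f$. We abbreviate $r_A(E_{\mathbf z})$ to $r_A(\mathbf z)$. In particular, $r_A(\bot)=1$.

Finally, for a word $w$ on $A\sqcup B$, let $\theta(w)=w|_A\otimes w|_B$, where $w|_A$ is the subword formed by the letters in $A$. This map is multiplicative and has finite fibres. It therefore extends to an algebra morphism from $K\langle A\sqcup B\rangle$ to the algebra of formal sums of tensors of words, which contains $K\langle A\rangle\otimes K\langle B\rangle$.

**Theorem 1** (Giraudo [5], in characteristic zero). *These data form a polynomial realization of $H$. That is:*

**(a)** *the sum of alphabets is associative;*

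**(b)** *each $r_A$ is a graded unital algebra morphism;*

**(c)** *$\theta\circ r_{A+B}=(r_A\otimes r_B)\circ\Delta$ for all alphabets $A$ and $B$;*

**(d)** *$r_P$ is injective.*

## 3. Proof of Theorem 1

**(a)** In either bracketing of $A+B+C$, the sets $R$ and $D_s$ are the unions of those of the summands. In either bracketing, the $j$-successors of a letter are those in its own summand together with all root letters of later summands.

**(b)** The terms of a forest are labelled independently, and their words are concatenated. Each node contributes one letter, and the empty forest gives $1$.

**(c)** For $a\in A$ and $j\geq 1$, let $A_{a,j}$ be the alphabet obtained from $A$ by *taking the $j$-successors of $a$ as the root letters*, and changing nothing else. Choosing the letter at the root first gives

$$
r_A\bigl(s(t_1,\dots,t_n)\bigr)=\sum_{a\in R^A\cap D_s^A}a\;r_{A_{a,1}}(t_1)\cdots r_{A_{a,n}}(t_n). \tag{3}
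$$

This sum makes sense even when it is infinite, because its summands begin with different letters. Moreover,

$$
(A+B)_{a,j}=A_{a,j}+B\qquad(a\in A). \tag{4}
$$

Indeed, on both sides the root letters are the $j$-successors of $a$ in $A$ together with $R^B$, and the remaining data of $A+B$ do not depend on $R^A$.

Both sides of (c) are algebra morphisms. By (2), it suffices to prove that every term $t$ satisfies

$$
\theta\, r_{A+B}(t)=\sum_{t=y[\mathbf z]}r_A(y)\otimes r_B(\mathbf z). \tag{5}
$$

We use induction on $t$, for all alphabets at once. For $t=\bot$, both sides are $1\otimes1$.

Let $t=s(t_1,\dots,t_n)$. Letters of $B$ have no successors in $A$. So the labellings whose root receives a letter of $B$ contribute $1\otimes r_B(t)$, which is the summand $y=\bot$ of (5). By (3) and (4), then the induction hypothesis, then (3) again, the other labellings contribute

$$
\begin{aligned}
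&\sum_{a\in R^A\cap D_s^A}(a\otimes1)\prod_{j=1}^n\theta\,r_{A_{a,j}+B}(t_j)\\
&\qquad=\sum_{a\in R^A\cap D_s^A}(a\otimes1)\prod_{j=1}^n\ \sum_{t_j=y_j[\mathbf z_j]}r_{A_{a,j}}(y_j)\otimes r_B(\mathbf z_j)\\
&\qquad=\sum_{t_1=y_1[\mathbf z_1],\ \dots,\ t_n=y_n[\mathbf z_n]}r_A\bigl(s(y_1,\dots,y_n)\bigr)\otimes r_B(\mathbf z_1\cdots\mathbf z_n).
\end{aligned}
$$

The products are taken in increasing order of $j$, and are empty if $n=0$. By (1), the last line consists exactly of the summands of (5) with $y\ne\bot$.

**(d)** Call a labelling or a word on $P$ *zero-free* if none of its letters $(s,u)$ has a $0$ in $u$. A forest $f$ has exactly one zero-free compatible labelling, since we must take $\ell=0$ at every node. This labelling gives each node the letter $(s,u)$, where $s$ is its symbol and $u$ is its *address*, the sequence of child indices leading to it from the root of its term. Let $w_f$ be the word of this labelling.

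The word $w_f$ determines $f$. Splitting it before each letter with empty address separates the terms, and each piece lists the addresses and symbols of all nodes of its term. Since $w_g$ is the only zero-free word in $r_P(g)$, the coefficient of $w_f$ in $r_P(g)$ is $1$ if $g=f$ and $0$ otherwise. Hence the coefficient of $w_f$ in $r_P\bigl(\sum_g c_gE_g\bigr)$ is $c_f$, and $r_P$ is injective. ∎

## 4. Operads that are not free

Let $O$ be a nonsymmetric set operad with unit $\mathbf 1$, satisfying the two conditions under which [5] defines its natural Hopf algebra:

- $O$ is *graded*: it has a map $\deg:O\to\mathbb N$ that is additive under composition and vanishes exactly at $\mathbf 1$;
- $O$ is *finitely factorizable*: each $x\in O$ has finitely many factorizations $x=y[\mathbf z]$.

The natural Hopf algebra $\mathbf N(O)$ is the free algebra on the $E_x$, $x\neq\mathbf 1$, graded by $\deg$, with $E_{\mathbf 1}=1$ and coproduct (2).

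Call a surjective operad morphism $\pi:T(S)\to O$ a *finite cover* if its fibres are finite and

$$
d(s):=\deg\pi\bigl(s(\bot,\dots,\bot)\bigr)\ge1\qquad\text{for all }s\in S.
$$

Define $r_A^d$ in the same way as $r_A$, except that the letter at a node with symbol $s$ is written $d(s)$ times when a labelling is read.

**Theorem 2.** *Every graded, finitely factorizable operad $O$ has a finite cover. For any finite cover $\pi$, the algebra morphisms $\rho_A:\mathbf N(O)\to K\langle A\rangle$ defined by*

$$
\rho_A(E_x)=\sum_{\pi(t)=x}r_A^d(t) \tag{6}
$$

*satisfy* (b), (c) *and* (d). *They therefore form a polynomial realization of $\mathbf N(O)$.*

*Proof.* For existence, take $S=O\setminus\{\mathbf 1\}$ and let $\pi$ evaluate terms in $O$. Then $\pi$ is surjective and $d(s)\geq1$ for all $s$. A term $s(t_1,\dots,t_n)$ above $x$ yields one of the finitely many factorizations $x=s[\pi(t_1),\dots,\pi(t_n)]$, and each $\pi(t_j)$ has smaller degree than $x$. The fibres are thus finite, by induction on degree.

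Now let $\pi$ be any finite cover. The degree of $\pi(t)$ is the sum of $d(s)$ over the nodes of $t$. This proves (b). It also gives $\pi^{-1}(\mathbf 1)=\{\bot\}$, so (6) holds for $x=\mathbf 1$ as well.

Identity (5) holds for $r^d$: in (3) and in the induction, replace the factor $a$ by $a^{d(s)}$. Sum this identity over $t\in\pi^{-1}(x)$. The right side becomes a sum over all tuples of terms $(y;z_1,\dots,z_k)$ such that

$$
\pi(y)[\pi(z_1),\dots,\pi(z_k)]=x.
$$

Grouping these tuples by their images under $\pi$ gives $(\rho_A\otimes\rho_B)\Delta E_x$. This proves (c) on generators, hence everywhere.

For (d), the unique zero-free word of $r_P^d(f)$ is $w_f$ with each letter $(s,u)$ written $d(s)$ times. It determines $w_f$, and hence $f$. So the $r_P^d(f)$ are linearly independent, as in Section 3. The image under $\rho_P$ of a basis element $E_{x_1}\cdots E_{x_m}$ is the sum of $r_P^d(f)$ over the forests $f\in\pi^{-1}(x_1)\times\dots\times\pi^{-1}(x_m)$. These sets of forests are nonempty and pairwise disjoint, so $\rho_P$ is injective. ∎

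Giraudo [5] treats quotients of $T(S)$ by congruences that have finite classes and preserve the number of nodes. Such a quotient is graded by the number of nodes. It is finitely factorizable, because each factorization of $x$ lifts to a factorization of one of the finitely many terms above $x$. The projection is a finite cover with $d\equiv1$, and (6) is then exactly his realization. This case includes the realizations over $P$ of the noncommutative Faà di Bruno algebra and of the double tensor Hopf algebra given in [5].

Theorem 2 also covers operads that are not such quotients. An example is the additive monoid $\{0,2,3,4,\dots\}$, viewed as an operad concentrated in arity one with $\deg n=n$. Both $2$ and $3$ must be generators, and the relation $2+2+2=3+3$ does not preserve the number of nodes.
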